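\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\eee}{{\rm e}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\oF}{\overline F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Extremes of linear processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_j=\sum_{k\geq 1}c_k\eta_{j-k}$, where the $\eta_i$ are i.i.d.\ and centered with finite variance, and let $M_n=\max(X_1,\ldots,X_n)$. For $c_k=k^{-\alpha}$, $\alpha\in(1/2,1]$, each $X_j$ is a random Dirichlet series and the sequence has long memory. For eventually monotone coefficients we find a necessary and sufficient condition under which, for every law of the innovations, $M_n$ is asymptotically distributed as a maximum of i.i.d.\ variables. The condition holds for $c_k=k^{-\alpha}$, but it does not follow from Berman's condition for Gaussian sequences. For long-memory processes whose innovations are bounded from above or have a Weibull-type tail, we prove a Gumbel limit theorem and compute the extremal index. The main tool is an anti-concentration inequality for the largest coordinate of a sum of arbitrary independent random vectors.
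\end{abstract}

\section{Introduction and main results}

Let $(\eta_i)_{i\in\mz}$ be an i.i.d.\ sequence whose generic term $\eta$ is centered and has a finite positive variance. We call every such law of $\eta$ \emph{admissible}. Given real numbers $c_1,c_2,\ldots$ with $\sum_{k\geq1}c_k^2<\infty$, put
$$
X_j:=\sum_{k\geq 1}c_k\eta_{j-k},\quad j\in\mz,\qquad M_n:=\max_{1\leq j\leq n}X_j,\qquad \oF(u):=\mmp\{X_0>u\}.
$$
If $c_k=k^{-\alpha}$ with $\alpha\in(1/2,1]$, then $X_0$ is a random Dirichlet series. Iksanov and Wachtel \cite{IW} found the precise asymptotics of its tail $\oF$ for a class of $\eta$ bounded from above. For summable coefficients, Rootz\'en \cite{Rootzen} and Kl\"uppelberg and Lindner \cite{KL} used tail asymptotics of this kind as the first half of a limit theorem for $M_n$. The second half is to show that distant high values occur almost independently. Our aim is to do this under long memory, that is, when $\sum_{k\geq 1}|c_k|=\infty$, and to determine exactly how much memory is allowed.

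We use two standard notions of asymptotic independence. Put
$$
\beta(n,l):=\sup\big|\mmp\{X_j\leq u_j,\,j\in I\cup J\}-\mmp\{X_j\leq u_j,\,j\in I\}\mmp\{X_j\leq u_j,\,j\in J\}\big|,
$$
where the supremum is over all real $u_1,\ldots,u_n$ and all nonempty $I,J\subset\{1,\ldots,n\}$ with $\min J-\max I\geq l$. The first notion is
\begin{equation}\label{eq:D}
\lim_{n\to\infty}\beta(n,\varepsilon n)=0\quad\text{for every }\varepsilon>0. \tag{D}
\end{equation}
It contains Leadbetter's condition $D(u_n)$, see \cite{LLR}, for all sequences of levels at once. The second is that, for some continuous distribution function $G$,
\begin{equation}\label{eq:P}
\lim_{n\to\infty}\sup_{u\in\mr}\big|\mmp\{M_n\leq u\}-G(u)^n\big|=0. \tag{P}
\end{equation}
O'Brien \cite{OBrien} calls such a $G$ a phantom distribution function. Finally, put
$$
v(n):=\sum_{k>n}c_k^2,\qquad N(\delta):=\sum_{k\geq1}\min(1,c_k^2/\delta^2),\quad \delta>0.
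$$

\begin{thm}\label{thm:main}
Assume that, for some $k_0\in\mn$, the sequence $(c_k)_{k\geq k_0}$ is positive and nonincreasing. The following statements are equivalent.

\noindent (a) The coefficients satisfy
\begin{equation}\label{eq:B}
\lim_{n\to\infty}\frac{1}{\log n}\sum_{k\geq1}\min\Big(1,\frac{c_k^2}{v(n)}\Big)=\infty.
\end{equation}

\noindent (b) Property \eqref{eq:D} holds for every admissible law.

\noindent (c) Property \eqref{eq:P} holds for every admissible law.

\noindent (d) Property \eqref{eq:P} holds for every admissible law concentrated at two points.
\end{thm}

\begin{rem}
Condition \eqref{eq:B} holds if $(c_k)$ is regularly varying of index $-\alpha<-1/2$, because then $c_k^2\geq v(n)$ for all $k$ between $k_0$ and a small power of $n$. Nothing is assumed about the tails or the smoothness of the law of $\eta$ beyond finite variance. By \eqref{eq:P} and the extremal types theorem, every nondegenerate limit law of an affinely normalized $M_n$ is then of Gumbel, Fr\'echet or Weibull type.
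\end{rem}

For sufficiency, monotonicity can be dropped at the cost of a logarithm.

\begin{thm}\label{thm:general}
Put $\bar c_k:=\sup_{i\geq k}|c_i|$ and $\bar v(n):=\sum_{k>n}\bar c_k^2$. Assume that $\bar v(n)\in(0,\infty)$ for all $n$ and
$$
\lim_{n\to\infty}\frac{N((\bar v(n)\log n)^{1/2})}{\log n}=\infty.
$$
Then \eqref{eq:D} and \eqref{eq:P} hold for every admissible law.
\end{thm}

This applies whenever $c_k=O(k^{-\alpha})$ with $\alpha>1/2$ and $N(\delta)/\log(1/\delta)\to\infty$ as $\delta\to0+$. An example is given by the seasonal coefficients $c_k=k^{-\alpha}\cos(\omega k)$.

Next, we identify the limit law. Rootz\'en \cite{Rootzen} did so for innovations with
\begin{equation}\label{eq:weibull}
\mmp\{\eta>x\}~\sim~Kx^\rho\eee^{-x^p},\quad x\to\infty,
\end{equation}
where $K,p>0$ and $\rho\in\mr$, under additional smoothness assumptions when $p>1$. Further classes of light tails were treated in \cite{DR88,KL}, and innovations with a finite endpoint in \cite{DR91}. All these papers need summable coefficients. Outside the Gaussian case and the heavy-tailed case (for which see \cite{KS}), we know of no earlier limit theorem for $M_n$ with nonsummable coefficients. Below, $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$.

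\begin{thm}\label{thm:gumbel}
Assume that $c_1>c_2\geq c_3\geq\ldots$ and $c_k\asymp k^{-\alpha}$ for some $\alpha\in(1/2,1]$. Let the law of $\eta$ be admissible, with right endpoint $b\in(0,\infty]$, and put $\theta:=\mmp\{\eta=b\}$. Assume that either $b<\infty$ or \eqref{eq:weibull} holds. Then
\begin{equation}\label{eq:index}
\lim_{n\to\infty}\mmp\{M_n\leq u_n\}=\eee^{-(1-\theta)\tau}\quad\text{whenever}\quad\lim_{n\to\infty}n\oF(u_n)=\tau\in(0,\infty).
\end{equation}
Moreover, if $\oF(x_n)=1/n$, then there are $a_n>0$ such that
$$
\lim_{n\to\infty}\mmp\{M_n\leq x_n+a_ny\}=\exp(-(1-\theta)\eee^{-y}),\quad y\in\mr.
$$
\end{thm}

Thus the extremal index is $1-\theta$. The theorem covers the FARIMA$(0,d,0)$ processes with $d\in(0,1/2)$, for which $\alpha=1-d$. Combined with \cite{IW}, it gives fully explicit limit laws. Put $\psi(s):=\log\me[\eee^{s\eta}]$ for $s\geq0$.

\begin{cor}\label{cor:explicit}
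Let $c_k=k^{-\alpha}$ with $\alpha\in(1/2,1]$, and let the law of $\eta$ be admissible with $b<\infty$ and $\theta>0$. If $\alpha<1$, put
$$
W(x):=\Big(\frac{(1-\alpha)(x-b\zeta(\alpha))^+}{(\alpha\sigma_\alpha^2)^\alpha}\Big)^{1/(1-\alpha)},\qquad \sigma^2_\alpha:=\frac1\alpha\int_0^\infty s^{1-1/\alpha}\psi''(s){\rm d}s,
$$
where $\zeta$ is the Riemann zeta function. If $\alpha=1$, put
$$
W(x):=b\eee^{(x-q)/b},\qquad q:=b\gamma_1+\int_0^1\frac{\psi'(s)}{s}{\rm d}s+\int_1^\infty\frac{\psi'(s)-b}{s}{\rm d}s,
$$
where $\gamma_1$ is Euler's constant. Then, for $y\in\mr$,
$$
\lim_{n\to\infty}\mmp\Big\{W(M_n)-\log n+\frac12\log\log n\leq y\Big\}=\exp\Big(-(1-\theta)\Big(\frac{\alpha}{2\pi\theta}\Big)^{1/2}\eee^{-y}\Big).
$$
\end{cor}

The following inequality is what allows us to treat all admissible laws at once.

\begin{thm}\label{thm:anti}
Let $\xi_i=(\xi_{i1},\ldots,\xi_{in})$ be independent random vectors in $\mr^n$ whose sum $S=(S_1,\ldots,S_n)$ is finite or a.s.\ convergent. Let $(\xi_i')$ be an independent copy of $(\xi_i)$. For $\delta>0$, put
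$$
D:=\min_{1\leq j\leq n}\sum_i\me\big[\min\big(1,(\xi_{ij}-\xi'_{ij})^2/\delta^2\big)\big].
$$
Then, with an absolute constant $C$,
$$
\sup_{u\in\mr}\mmp\Big\{u\leq\max_{1\leq j\leq n}S_j\leq u+\delta\Big\}\leq C\Big(\frac{\log(2n)}{D}\Big)^{1/2}.
$$
\end{thm}

For $n=1$ this is Esseen's form of the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov}, which we use in the proof. For Gaussian $S$ it gives, up to the constant, Nazarov's inequality \cite{Nazarov}, see also \cite[Lemma A.1]{CCK}. For linear forms in random signs, bounds of the same order are due to O'Donnell, Servedio and Tan \cite{OST}. Our proof adapts their strategy, which combines an estimate of Kane \cite{Kane} with a random grouping of the summands in the manner of Peres \cite{Peres}.

\section{A look from a broader perspective}

We first compare \eqref{eq:B} with the Gaussian theory. Berman \cite{Berman} proved that the maximum of a stationary Gaussian sequence with covariances $r_n$ has the same limit law as in the independent case if $r_n\log n\to0$. Mittal and Ylvisaker \cite{MY} showed that other limits appear when $r_n\log n$ has a positive limit. Consider, for large $k$,
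$$
c_k=k^{-1/2}(\log k)^{-1}(\log\log k)^{-a},\quad a>0.
$$
Then $r_n\asymp v(n)\sim(\log n)^{-1}(\log\log n)^{-2a}$, so Berman's condition holds. On the other hand,
$$
\frac{N(v(n)^{1/2})}{\log n}~\sim~\frac{(\log\log n)^{2a-1}}{(\log\log\log n)^{2a}},\quad n\to\infty,
$$
so \eqref{eq:B} holds if, and only if, $a>1/2$. Hence, for $a\leq1/2$, there is a linear process with two-valued innovations which satisfies Berman's condition and violates \eqref{eq:P}.

Here is a heuristic explanation. The remote past shifts all of $X_1,\ldots,X_n$ by roughly the same amount, of order $v(n)^{1/2}$. This shift has to be small compared with the fluctuations of $M_n$. For Gaussian innovations the fluctuations have order $(\log n)^{-1/2}$. For bounded innovations the terms with the largest coefficients are already at their upper bounds when the maximum is attained. The fluctuations can then be as small as the solution $\delta$ of $N(\delta)=\log n$. Theorem \ref{thm:anti} shows that no admissible law produces essentially smaller fluctuations.

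In particular, \eqref{eq:B} is not a condition on the rate of decay alone. Let $(c_k)$ be positive, nonincreasing and constant on blocks $(n_{i-1},n_i]$, where the $n_i$ are even and $\log n_i\geq n_{i-1}$. For $n=n_i/2$ we have $v(n_{i-1})\leq2v(n)$, whence $N(v(n)^{1/2})\leq n_{i-1}+2$. Thus \eqref{eq:B} fails, although $(c_k)$ may decay faster than any prescribed positive sequence.

General criteria for \eqref{eq:P} are given in \cite{DJL} under strong mixing or under fast decay of weak dependence coefficients. Long-memory processes need not be strongly mixing even in the Gaussian case \cite{Rosenblatt}. The extremal index $1-\theta$ has a precursor in Chernick's autoregressive process with uniform marginals \cite{Chernick}. The change-of-measure method of \cite{IW} has recently been applied to the tails of other random series \cite{II,IK}; these papers concern one-dimensional distributions.

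We do not describe the limit laws which arise when \eqref{eq:B} fails. We also do not know whether the extra logarithm in Theorem \ref{thm:general} is needed.

\section{Description of our approach to the maxima}\label{sec:approach}

For $m\in\mn$, put $X_j^{(m)}:=\sum_{k=1}^mc_k\eta_{j-k}$. For every $\delta>0$ and nonempty $I\subset\{1,\ldots,n\}$, the probabilities $\mmp\{X_j\leq u_j,\,j\in I\}$ and $\mmp\{X^{(m)}_j\leq u_j,\,j\in I\}$ differ by at most
$$
\mmp\Big\{\max_{1\leq j\leq n}|X_j-X_j^{(m)}|>\delta\Big\}+\mmp\Big\{\Big|\max_{j\in I}(X_j-u_j)\Big|\leq\delta\Big\}.
$$
Blocks of the truncated sequence at distance at least $m$ are independent. Therefore,
\begin{equation}\label{eq:basic}
\beta(n,m)\leq3\,\mmp\Big\{\max_{1\leq j\leq n}|X_j-X_j^{(m)}|>\delta\Big\}+3\sup_{I,\,(u_j)}\mmp\Big\{\Big|\max_{j\in I}(X_j-u_j)\Big|\leq\delta\Big\}.
\end{equation}
The argument has four steps.

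\noindent {\sc Step 1}. Bound the last term in \eqref{eq:basic}. The usual union bound over $j$ requires detailed knowledge of $\oF$. We use Theorem \ref{thm:anti} instead, which requires none. The outcome is Lemma \ref{lem:anti}.

\noindent {\sc Step 2}. Bound the truncation error when $m$ is a small multiple of $n$. This is Proposition \ref{prop:remainder}. Together with Step 1 it gives \eqref{eq:D}, and Lemma \ref{lem:phantom} turns \eqref{eq:D} into \eqref{eq:P}.

\noindent {\sc Step 3}. Show that \eqref{eq:B} is necessary. If it fails, the medians of $M_m$ grow so slowly that a Gaussian shift coming from the remote past makes small values of the maximum too likely for \eqref{eq:P}. This is Proposition \ref{prop:necessity}.

\noindent {\sc Step 4}. Identify the limit. Proposition \ref{prop:domain} places the law of $X_0$ in the Gumbel domain of attraction. Propositions \ref{prop:short} and \ref{prop:long} control the exceedances which follow a given one at short and at long lags.

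\section{Preparation for the proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. Outside Section \ref{sec:anti} they may depend on $(c_k)$ and on the law of $\eta$. We write $\Phi$ for the standard normal distribution function. We shall use the standard bound
\begin{equation}\label{eq:subgauss}
\me\Big[\max_{1\leq j\leq n}\Big|\sum_l a_{jl}x_l\Big|\Big]\leq\Big(2\log(2n)\max_{1\leq j\leq n}\sum_la_{jl}^2\Big)^{1/2}
\end{equation}
for real $a_{jl}$ and independent symmetric random signs $x_l$.

\subsection{Anti-concentration of a maximum}\label{sec:anti}

The next lemma and its proof are due to Kane \cite{Kane}. We include the short argument for completeness.

\begin{lemma}\label{lem:kane}
Let $A=H_1\cup\ldots\cup H_n$, where $H_j=\{x\in\{-1,1\}^L:\sum_{l=1}^La_{jl}x_l>a_{j0}\}$. The number of edges of the cube $\{-1,1\}^L$ with exactly one endpoint in $A$ is at most $2^L(2L\log(2n))^{1/2}$.
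\end{lemma}
\begin{proof}
Put $A_0:=\emptyset$, $A_j:=H_1\cup\ldots\cup H_j$ and $B_j:=A_j\setminus A_{j-1}$. Let $\sigma_{jl}\in\{-1,1\}$ be the sign of $a_{jl}$, chosen arbitrarily if $a_{jl}=0$. Fix $j$ and an edge $\{x^-,x^+\}$ in direction $l$, labelled so that $x^\pm_l=\pm\sigma_{jl}$. Then $x^-\in H_j$ implies $x^+\in H_j$.

When $A_{j-1}$ is replaced by $A_j$, the indicator that this edge is a boundary edge increases by at most $\mathbf 1_{B_j}(x^+)-\mathbf 1_{B_j}(x^-)$. This is clear unless $x^-\in B_j$ and $x^+\notin B_j$. In that case $x^+\in H_j\setminus B_j\subset A_{j-1}$, so the indicator drops from $1$ to $0$.

Summing over edges and over $j$, we see that $A$ has at most $\sum_j\sum_{x\in B_j}\sum_l\sigma_{jl}x_l$ boundary edges. The sets $B_j$ are disjoint, so \eqref{eq:subgauss} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
It suffices to treat finite sums. The general case follows by placing $[u,u+\delta]$ inside an open interval of length $2\delta$ and passing to the limit.

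Let $C_0\geq1$ be a constant for which the theorem holds with $n=1$, and put $L:=\lfloor D/(128C_0^2)\rfloor$. We may assume that $L\geq256\log(2n)$, since otherwise the claim is trivial. Give each index $i$ an independent geometric label $\ell_i$ with $\mmp\{\ell_i=l\}=L^{-1}(1-1/L)^{l-1}$, $l\in\mn$. For $l\leq L$, put
$$
\Delta_{lj}:=\sum_{i:\,\ell_i=l}(\xi'_{ij}-\xi_{ij}),\qquad M:=\max_jS_j,\qquad M^{[l]}:=\max_j(S_j+\Delta_{lj}).
$$
Thus $M^{[l]}$ is the maximum after the $l$th group of summands has been resampled. We shall prove two estimates. First, for every $w\in\mr$,
\begin{equation}\label{eq:stable}
\sum_{l=1}^L\mmp\{M\leq w<M^{[l]}\}\leq(2L\log(2n))^{1/2}.
\end{equation}
Second, if $E_j$ is the event that $\Delta_{lj}>\delta$ for at least $L/8$ values of $l\leq L$, then
\begin{equation}\label{eq:moves}
\mmp(E_j^c)\leq2\eee^{-L/128},\quad 1\leq j\leq n.
\end{equation}
On the event $\{u\leq M\leq u+\delta\}\cap E_1\cap\ldots\cap E_n$, looking at a coordinate where the maximum is attained shows that $M\leq u+\delta<M^{[l]}$ for at least $L/8$ values of $l$. Hence \eqref{eq:stable} and \eqref{eq:moves} give
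$$
\mmp\{u\leq M\leq u+\delta\}\leq\frac8L(2L\log(2n))^{1/2}+2n\eee^{-L/128}.
$$
The last term is at most $\eee^{-L/256}$, and the theorem follows.

\noindent {\sc Proof of \eqref{eq:stable}}. For $x\in\{-1,1\}^L$, put $M(x):=\max_j(S_j+\sum_l\Delta_{lj}(1-x_l)/2)$. Given the labels, exchanging $\xi_i$ and $\xi'_i$ in some of the groups preserves the joint law. So, if $x'$ differs from $x$ only in the $l$th coordinate, then $(M(x),M(x'))$ has the law of $(M,M^{[l]})$. The left-hand side of \eqref{eq:stable} is therefore $2^{-L}$ times the expected number of boundary edges of the random set $\{x:M(x)>w\}$. Lemma \ref{lem:kane} applies to this set.

\noindent {\sc Proof of \eqref{eq:moves}}. Fix $j$ and put $d_i:=\me[\min(1,(\xi_{ij}-\xi'_{ij})^2/\delta^2)]\in[0,1]$. The sum $\sum_{i:\,\ell_i>L}d_i$ has mean at least $(1-1/L)^LD\geq D/4$. By Chernoff's bound, it is at least $D/8$ outside an event of probability at most $\eee^{-D/32}\leq\eee^{-L/128}$.

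Let $\mathcal F_l$ be generated by the first $l$ groups of indices and by the vectors $\xi_i,\xi'_i$ in these groups. Given $\mathcal F_{l-1}$, each remaining index joins group $l$ independently with probability $1/L$. So $\Delta_{lj}$ is conditionally a sum of independent symmetric terms $\zeta_i=\mathbf 1_{\{\ell_i=l\}}(\xi'_{ij}-\xi_{ij})$. For a conditionally independent copy $\zeta_i'$, the conditional mean of $\min(1,(\zeta_i-\zeta_i')^2/\delta^2)$ is at least $2L^{-1}(1-1/L)d_i\geq d_i/L$.

On the $\mathcal F_{l-1}$-measurable event $\{\sum_{i:\,\ell_i\geq l}d_i\geq D/8\}$, the case $n=1$ now gives
$$
\mmp\{|\Delta_{lj}|\leq\delta\mid\mathcal F_{l-1}\}\leq2C_0(8L/D)^{1/2}\leq1/2.
$$
By symmetry, $\mmp\{\Delta_{lj}>\delta\mid\mathcal F_{l-1}\}\geq1/4$ on this event. Finally, by Azuma's inequality, the sum $\sum_{l\leq L}(\mathbf 1_{\{\Delta_{lj}>\delta\}}-\mmp\{\Delta_{lj}>\delta\mid\mathcal F_{l-1}\})$ is below $-L/8$ with probability at most $\eee^{-L/128}$. This proves \eqref{eq:moves}.
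\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:anti}
For every admissible law, every nonempty $I\subset\{1,\ldots,n\}$, all real $u_j$ and all $\delta>0$,
$$
\mmp\Big\{\Big|\max_{j\in I}(X_j-u_j)\Big|\leq\delta\Big\}\leq C\Big(\frac{\log(2n)}{N(\delta)}\Big)^{1/2}.
$$
In particular, the law of $M_n$ is continuous if infinitely many $c_k$ are nonzero.
\end{lemma}
\begin{proof}
Put $c_k:=0$ for $k\leq0$. Apply Theorem \ref{thm:anti} to the vectors $(c_{j-i}\eta_i)_{j\in I}$, $i\in\mz$, together with the constant vector $(-u_j)_{j\in I}$. Since $\min(1,xy)\geq\min(1,x)\min(1,y)$ for $x,y\geq 0$, we have $D\geq N(\delta)\me[\min(1,(\eta_1-\eta_2)^2)]$. For the last claim, let $\delta\to0+$.
\end{proof}

Put $P_n(u):=\mmp\{M_n\leq u\}$, with $M_0:=-\infty$. By stationarity,
\begin{equation}\label{eq:increments}
P_{i-1}(u)-P_i(u)=\mmp\{X_0>u,\,M_{i-1}\leq u\},\quad i\in\mn.
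\end{equation}
The next lemma is a version of a known argument, see \cite{OBrien,DJL}.

\begin{lemma}\label{lem:phantom}
If infinitely many $c_k$ are nonzero, then \eqref{eq:D} implies \eqref{eq:P}.
\end{lemma}
\begin{proof}
The numbers in \eqref{eq:increments} do not increase with $i$ and their sum is at most $1$. So the $i$th one is at most $1/i$. Deleting the last $l<m$ indices of a block of length $m$, we obtain
$$
|P_{m+m'}(u)-P_m(u)P_{m'}(u)|\leq\frac{2l}{m-l}+\beta(m+m',l).
$$
Let $u_n$ be the smallest solution of $P_n(u)=\eee^{-1}$. It exists by Lemma \ref{lem:anti} and does not decrease with $n$. By the last display and \eqref{eq:D}, every pointwise subsequential limit $f$ of the monotone functions $s\mapsto P_{\lfloor ns\rfloor}(u_n)$ satisfies $f(s+s')=f(s)f(s')$ and $f(1)=\eee^{-1}$. Helly's theorem gives
\begin{equation}\label{eq:explimit}
\lim_{n\to\infty}P_{\lfloor ns\rfloor}(u_n)=\eee^{-s}
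\end{equation}
locally uniformly in $s>0$.

In particular, for each $s>1$, $u_{\lfloor ns\rfloor}>u_n$ for large $n$. Hence the indices $n_1<n_2<\ldots$ at which $u_n>u_{n-1}$ satisfy $n_{i+1}/n_i\to1$. Choose a continuous distribution function $G$ with $G(u_{n_i})=\eee^{-1/n_i}$ for all $i$. Then $G(u_n)^n\to\eee^{-1}$. By \eqref{eq:explimit}, both $P_n$ and $G^n$, evaluated at $u_{\lfloor ns\rfloor}$, tend to $\eee^{-1/s}$ for every $s>0$. Since both functions are monotone, \eqref{eq:P} follows.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $p_0,\gamma\in(0,1]$ and assume that $C_\gamma:=\me[\eta^2\exp(\gamma(\eta^+)^{p_0})]<\infty$. If $w_k\in[0,1]$ and $V:=\sum_kw_k^2<\infty$, then
$$
\mmp\Big\{\sum_kw_k\eta_k>x\Big\}\leq2\exp(C_\gamma V-\gamma x^{p_0}),\quad x\geq1.
$$
\end{lemma}
\begin{proof}
Put $\zeta_k:=\min(w_k\eta_k,x)$ and $s:=\gamma x^{p_0-1}\leq1$. Then $\me[\zeta_k]\leq0$ and $s\zeta_k^+\leq\gamma(\eta_k^+)^{p_0}$. The inequality $\eee^y\leq1+y+y^2\eee^{y^+}$ gives $\me[\eee^{s\zeta_k}]\leq1+C_\gamma w_k^2$, whence $\mmp\{\sum_k\zeta_k>x\}\leq\exp(C_\gamma V-\gamma x^{p_0})$. Also, $\sum_k\mmp\{w_k\eta_k>x\}\leq C_\gamma V\exp(-\gamma x^{p_0})$ by Markov's inequality.
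\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

Put $\delta_r:=v(r)^{1/2}$ in the setting of Theorem \ref{thm:main}, and $\delta_r:=(\bar v(r)\log r)^{1/2}$ in that of Theorem \ref{thm:general}. Steps 2 and 3 of Section \ref{sec:approach} are carried out in two propositions.

\begin{assertion}\label{prop:remainder}
Fix $\varepsilon\in(0,1)$ and put $r:=\lfloor\varepsilon n/2\rfloor$. In either setting there is a constant $C_\varepsilon$ such that, for large $n$,
$$
\me\Big[\max_{1\leq j\leq n}|X_j-X_j^{(2r)}|\Big]\leq C_\varepsilon\delta_r.
$$
\end{assertion}

\begin{assertion}\label{prop:necessity}
If $(c_k)_{k\geq k_0}$ is positive and nonincreasing and \eqref{eq:B} fails, then \eqref{eq:P} fails for some admissible two-point law.
\end{assertion}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Both \eqref{eq:B} and the assumption of Theorem \ref{thm:general} state that $N(\delta_r)/\log r\to\infty$. Fix $A\geq1$ and use \eqref{eq:basic} with $m=2r$ and $\delta=A\delta_r$. Since $N(A\delta_r)\geq N(\delta_r)/A^2$, Proposition \ref{prop:remainder} and Lemma \ref{lem:anti} yield
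$$
\beta(n,\varepsilon n)\leq\frac{3C_\varepsilon}{A}+CA\Big(\frac{\log(2n)}{N(\delta_r)}\Big)^{1/2}.
$$
Letting $n\to\infty$ and then $A\to\infty$ proves \eqref{eq:D}. Together with Lemma \ref{lem:phantom}, this gives Theorem \ref{thm:general} and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem \ref{thm:main}. The implication (c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(a) is Proposition \ref{prop:necessity}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:remainder}}

We may assume that $\me[\eta^2]=1$. Put $m:=2r$ and $R_j:=X_j-X_j^{(m)}$. Then
$$
R_j-R_{j-1}=c_{m+1}\eta_{j-m-1}-\sum_{k>m}(c_k-c_{k+1})\eta_{j-k-1}.
$$
In the monotone case the absolute values of the weights on the right add up to $2c_{m+1}$. Summing over $j$ and using the inequalities of Minkowski and Doob, we find that $\max_{j\leq n}|R_j-R_0|$ has $L^2$ norm at most $4c_{m+1}n^{1/2}$. Since $\me[R_0^2]=v(m)\leq v(r)$ and $rc_{m+1}^2\leq v(r)$, the claim follows.

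In the setting of Theorem \ref{thm:general}, write $R_j=\sum_{i<n}a_{ji}\eta_i$. For $1\leq j\leq n$ we have $|a_{ji}|\leq w_i:=\bar c_{\max(m,-i)+1}$, and
$$
\sum_{i<n}w_i^2\leq(n+m)\bar c_{m+1}^2+\bar v(m)\leq C_\varepsilon\bar v(r).
$$
By symmetrization and \eqref{eq:subgauss}, applied conditionally on $(\eta_i)$,
$$
\me\Big[\max_{1\leq j\leq n}|R_j|\Big]\leq2(2\log(2n))^{1/2}\,\me\Big[\Big(\sum_{i<n}w_i^2\eta_i^2\Big)^{1/2}\Big].
$$
The right-hand side is at most a constant multiple of $(\bar v(r)\log r)^{1/2}$.\qed

\subsection{Proof of Proposition \ref{prop:necessity}}

There are $B\in(0,\infty)$ and infinitely many $n$ such that $N(\delta)\leq B\log n$, where $\delta:=v(n)^{1/2}$. All limits below are taken along these $n$.

Put $K:=\lfloor B\log n\rfloor+k_0$. Then $c_k<\delta$ for $k>K$, since otherwise monotonicity would give $N(\delta)>B\log n$. Using also $(n-K)c_n^2\leq v(K)$, we obtain, for large $n$,
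\begin{equation}\label{eq:flat}
v(K)\leq B\delta^2\log n\qquad\text{and}\qquad c_n^2\leq2B\delta^2n^{-1}\log n.
\end{equation}
Let $\eta$ be two-valued with zero mean and unit variance, taking its larger value with probability $\eee^{-1/(8B)}$. Assume that \eqref{eq:P} holds, and choose $\mu_m$ with $G(\mu_m)^m=1/2$.

\noindent {\sc The numbers $\mu_m$ grow slowly}. Let $s$ be the largest possible value of $X_j^{(K)}$. The variables $X_K^{(K)},X_{2K}^{(K)},\ldots$ are independent, and each equals $s$ with probability at least $cn^{-1/8}$. Hence, with probability tending to $1$, $X_j^{(K)}=s$ for some positive $j\leq n^{1/4}$. By Hoeffding's inequality, a union bound and \eqref{eq:flat}, there is $C_1$ such that $\max_{1\leq j\leq n}|X_j-X_j^{(K)}|\leq C_1\delta\log n$ with probability tending to $1$.

On the intersection of these events, $|M_m-s|\leq C_1\delta\log n$ for all $m\in[n^{1/4},n]$. Since $P_m(\mu_m)\to1/2$, it follows that, for large $n$,
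$$
|\mu_m-s|\leq C_1\delta\log n,\quad n^{1/4}\leq m\leq n.
$$
Fix an integer $d\geq2$. For large $n$, the progression $\lceil n^{1/4}\rceil d^i$, $i\geq0$, makes at least $\log n/(5\log d)$ steps before it exceeds $n^{1/2}$. So there is $m=m(n)$ with
\begin{equation}\label{eq:pigeon}
n^{1/4}\leq m<dm\leq n^{1/2}\qquad\text{and}\qquad\mu_{dm}-\mu_m\leq10C_1\delta\log d.
\end{equation}

\noindent {\sc The remote past acts as a Gaussian shift}. For $j\geq0$, let $Q_j:=\sum_{k>n}c_{k+j}\eta_{-k}$ be the contribution of $(\eta_i)_{i<-n}$ to $X_j$. Then $\me[Q_0^2]=\delta^2$, and $c_n=o(\delta)$ by \eqref{eq:flat}. By Lindeberg's theorem, $Q_0/\delta$ is asymptotically standard normal. For $j\leq n^{1/2}$,
$$
\sum_{k>n}(c_k-c_{k+j})^2\leq c_n\sum_{k>n}(c_k-c_{k+j})\leq jc_n^2\leq2B\delta^2n^{-1/2}\log n.
$$
By Hoeffding's inequality, $\max_{j\leq n^{1/2}}|Q_j-Q_0|\leq\delta$ with probability tending to $1$. The variable $\widetilde M:=\max_{1\leq j\leq dm}(X_j-Q_j)$ is independent of $Q_0$, and $|M_{dm}-\widetilde M-Q_0|\leq\delta$ with probability tending to $1$. Hence, for large $n$,
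$$
\mmp\{\widetilde M\leq\mu_{dm}+3\delta\}\geq P_{dm}(\mu_{dm})-\mmp\{Q_0<-2\delta\}-o(1)\geq1/4.
$$
By \eqref{eq:pigeon} and independence,
$$
P_{dm}(\mu_m)\geq\mmp\{\widetilde M\leq\mu_{dm}+3\delta\}\,\mmp\{Q_0\leq-(10C_1\log d+4)\delta\}-o(1).
$$
According to \eqref{eq:P}, the left-hand side tends to $2^{-d}$. Thus $2^{-d}\geq\Phi(-10C_1\log d-4)/4$. Since $C_1$ does not depend on $d$, this is false for large $d$.\qed

\section{Proofs of Theorem \ref{thm:gumbel} and Corollary \ref{cor:explicit}}

The assumptions of Theorem \ref{thm:gumbel} are in force throughout this section. Since $\sum_kc_k=\infty$, the function $\oF$ is everywhere positive. We speak of the \emph{light case} if $b<\infty$ or $p>1$, and of the \emph{heavy case} if $p\leq1$. Lemma \ref{lem:upper} applies for every $\gamma<1$, with $p_0=1$ in the light case and $p_0=p$ in the heavy case.

\begin{assertion}\label{prop:domain}
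There is a positive function $t=t(u)$ such that
\begin{equation}\label{eq:domain}
\lim_{u\to\infty}\frac{\oF(u+y/t(u))}{\oF(u)}=\eee^{-y},\quad y\in\mr.
\end{equation}
In the heavy case, $\log\oF(u)\sim-(u/c_1)^p$. In the light case there is $\kappa>0$ such that, for all large $u$ and all $z>0$,
\begin{equation}\label{eq:hazard}
\oF(u+z)\leq2^{1-z|\log\oF(u)|^\kappa}\,\oF(u).
\end{equation}
\end{assertion}

In the next two propositions, $n\oF(u_n)\to\tau\in(0,\infty)$ and $H:=\lceil(\log n)^B\rceil$.

\begin{assertion}\label{prop:short}
For every fixed $B>0$, $\limsup_{n\to\infty}\mmp\{M_H>u_n\mid X_0>u_n\}\leq\theta$.
\end{assertion}

\begin{assertion}\label{prop:long}
If $B$ is large enough, then, for every $\varepsilon\in(0,1)$,
$$
\limsup_{n\to\infty}\mmp\Big\{\max_{H<h\leq\varepsilon n}X_h>u_n\ \Big|\ X_0>u_n\Big\}\leq\varepsilon\tau.
$$
\end{assertion}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
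If $b<\infty$ and $\eta_0=b$, then
$$
X_1-X_0=c_1b-\sum_{k\geq1}(c_k-c_{k+1})\eta_{-k}\geq0.
$$
Since $\eta_0$ is independent of $X_0$, we have in all cases $\mmp\{M_i\leq u_n\mid X_0>u_n\}\leq1-\theta$ for $i\geq1$. By Propositions \ref{prop:short} and \ref{prop:long}, the same probability is at least $1-\theta-\varepsilon\tau-o(1)$ for all $i\leq r:=\lfloor\varepsilon n\rfloor$.

Summing \eqref{eq:increments} over $i\leq r$, we see that all limit points of $1-P_r(u_n)$ lie between $\varepsilon\tau(1-\theta-\varepsilon\tau)$ and $\varepsilon\tau(1-\theta)$. Condition \eqref{eq:B} holds because $c_k\asymp k^{-\alpha}$. So Theorem \ref{thm:main} gives $P_n(u_n)=P_r(u_n)^{1/\varepsilon}+o(1)$. Letting $n\to\infty$ and then $\varepsilon\to0+$ proves \eqref{eq:index}.

The last claim of the theorem follows from \eqref{eq:index} and \eqref{eq:domain} with $a_n:=1/t(x_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
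In our notation, Theorem 1.1 in \cite{IW} states that, under the assumptions of the corollary,
$$
\oF(x)~\sim~\Big(\frac{\alpha}{2\pi\theta W(x)}\Big)^{1/2}\eee^{-W(x)},\quad x\to\infty.
$$
Apply \eqref{eq:index} with $u_n$ defined by $W(u_n)=\log n-\frac12\log\log n+y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:domain}}

We work with $X:=\sum_{k\geq1}c_k\eta_k$, which has the law of $X_0$.

\noindent {\sc The heavy case}. Put $X':=X-c_1\eta_1$. By Lemma \ref{lem:upper},
$$
\mmp\{X'>x\}=O(\exp(-\gamma(x/c_2)^p))
$$
for every $\gamma<1$. Recall that $c_2<c_1$. If $p<1$, then the law of $c_1\eta_1$ is subexponential, and the tail of $X'$ is negligible compared with its tail. Hence $\oF(u)\sim\mmp\{c_1\eta>u\}$, see \cite[Chapter 3]{FKZ}. If $p=1$, then $\me[\eee^{sX'}]<\infty$ for some $s>1/c_1$. Breiman's lemma \cite{Breiman}, applied to the product $\eee^{c_1\eta_1}\eee^{X'}$, gives $\oF(u)\sim\me[\eee^{X'/c_1}]\mmp\{c_1\eta>u\}$. In both cases the claims follow from \eqref{eq:weibull}, with $t(u)=pu^{p-1}/c_1^p$.

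\noindent {\sc The light case}. As in \cite{IW}, we use an exponential change of measure. Put $\Psi(t):=\sum_{k\geq1}\psi(tc_k)$ for $t>0$, and let $\mmp^{(t)}$ have density $\eee^{tX-\Psi(t)}$ with respect to $\mmp$. Under $\mmp^{(t)}$ the $\eta_k$, $k\geq1$, are independent, with means $\psi'(tc_k)$ and variances $\psi''(tc_k)$.

The function $\psi$ is nonnegative, and $\psi''$ is continuous and positive on $[0,\infty)$. If $b<\infty$, then
$$
\psi''(s)\leq\me[(b-\eta)^2\eee^{s\eta-\psi(s)}]\to0,\quad s\to\infty.
$$
If \eqref{eq:weibull} holds with $p>1$, let $\chi(s):=(s/p)^{1/(p-1)}$ be the point where $sx-x^p$ is maximal. In the formula $\eee^{\psi(s)}=s\int_\mr\eee^{sx}\mmp\{\eta>x\}{\rm d}x$, split the integral at $0$ and at $(2s)^{1/(p-1)}$. This gives $\psi(s)\leq s\chi(s)-\chi(s)^p+C\log(2s)$ for $s\geq1$. By \eqref{eq:weibull},
\begin{equation}\label{eq:one}
\log\mmp\{\eta>\chi(s)\}\geq\psi(s)-s\chi(s)-C\log(2s),\quad s\geq1.
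\end{equation}
Since $\me[\eee^\eta\eee^{s\eta-\psi(s)}]\leq\eee^{\psi(s+1)}$, we also have $\psi''(s)\leq\me[\eta^2\eee^{s\eta-\psi(s)}]\leq C(1+\psi(s+1))^2$. Thus, in both subcases, $\psi''$ and $\Psi$ grow at most polynomially.

We first show that Chernoff's bound is nearly attained: there is $t=t(u)\to\infty$ such that
\begin{equation}\label{eq:sharp}
\log\oF(u)\geq\Psi(t)-tu-o(t^{1/\alpha}),\quad u\to\infty.
\end{equation}

\noindent {\sc Proof of \eqref{eq:sharp}}. For large $t$, put $L:=0$ if $b<\infty$ and $L:=\lfloor t^{1/\alpha}/(\log t)^2\rfloor$ otherwise. Define
$$
\sigma^2:=\sum_{k>L}c_k^2\psi''(tc_k),\qquad U(t):=\sum_{k\leq L}c_k\chi(tc_k)+\sum_{k>L}c_k\psi'(tc_k)-2\sigma.
$$
We have $\sigma\to0$ as $t\to\infty$. If $b<\infty$, this follows by dominated convergence. Otherwise $tc_k\leq C(\log t)^2$ for $k\geq L$, so $\sigma^2\leq(\log t)^CL^{1-2\alpha}$.

By Chebyshev's inequality, $\sum_{k>L}c_k\eta_k$ lies strictly within $2\sigma$ of its $\mmp^{(t)}$-mean with $\mmp^{(t)}$-probability at least $3/4$. Returning to $\mmp$, and using \eqref{eq:one} with $s=tc_k\geq1$ for each $k\leq L$, we obtain
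$$
\log\oF(U(t))\geq\Psi(t)-tU(t)-CL\log t-4t\sigma-1=\Psi(t)-tU(t)-o(t^{1/\alpha}).
$$
The function $U$ tends to infinity, because $\sum_kc_k=\infty$. It is continuous except at the points where $L$ changes, and its jumps there tend to $0$. So, for large $u$, we can choose $t=t(u)\to\infty$ with $u\leq U(t)\leq u+o(1)$. Since $t\leq t^{1/\alpha}$, this proves \eqref{eq:sharp}.

\noindent {\sc Proof of \eqref{eq:domain}}. Fix $y\in\mr$, a large $A$ and $\varepsilon\in(0,1/2)$. Put $\nu:=t^{1/\alpha}$,
$$
T:=\sum_{k>A\nu}c_k\eta_k,\qquad \Lambda(s):=\sum_{k>A\nu}\psi(sc_k),\qquad I_\varepsilon:=[\Lambda'((1-\varepsilon)t),\Lambda'((1+\varepsilon)t)].
$$
For $s\in[t/2,2t]$ and $k>A\nu$ we have $sc_k\leq CA^{-\alpha}$. Hence $t^2\Lambda''(s)\asymp\nu$, with constants depending on $A$.

Let $E:=\{u-(X-T)\in I_\varepsilon\}$. For large $u$, on the event $\{X>u+y/t\}\setminus E$ either $T\notin I_{\varepsilon/2}$ or $X\geq u+c\varepsilon\nu/t$. By Chernoff's bound, $\mmp^{(t)}\{T\notin I_{\varepsilon/2}\}\leq2\eee^{-c\varepsilon^2\nu}$. Therefore, by \eqref{eq:sharp},
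\begin{equation}\label{eq:bulk}
\mmp(\{X>u+y/t\}\setminus E)\leq\eee^{\Psi(t)-tu}\big(2\eee^{-y-c\varepsilon^2\nu}+\eee^{-c\varepsilon\nu}\big)=o(\oF(u)).
\end{equation}

Now take $w\in I_\varepsilon$ and write $w=\Lambda'(s)$ with $|s/t-1|\leq\varepsilon$. Under $\mmp^{(s)}$ the variable $V:=s(T-w)$ is a sum of independent centered terms, with variance $\Sigma^2:=s^2\Lambda''(s)\asymp\nu$. The Berry--Esseen inequality \cite[Chapter V]{Petrov} gives
$$
\sup_{x\in\mr}|\mmp^{(s)}\{V\leq x\}-\Phi(x/\Sigma)|\leq\frac{\omega_A}{\Sigma},\qquad \omega_A:=C\sup_{0<z\leq CA^{-\alpha}}\frac{z\me[|\eta|^3\eee^{z\eta}]}{\psi''(z)}.
$$
Here $\omega_A\to0$ as $A\to\infty$ by dominated convergence, since $z|\eta|\eee^{z\eta}\leq1$ on $\{\eta<0\}$. With $x:=ys/t$ we obtain, uniformly in $w\in I_\varepsilon$,
\begin{align*}
\mmp\{T>w+y/t\}&=\eee^{\Lambda(s)-sw}\int_x^\infty\eee^{-z}\,\mmp^{(s)}\{x<V\leq z\}{\rm d}z\\
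&=\frac{\eee^{\Lambda(s)-sw}}{(2\pi)^{1/2}\Sigma}\,\eee^{-ys/t}\big(1+O(\omega_A)+o(1)\big).
\end{align*}
Divide this by the same formula for $y=0$. Since $X-T$ is independent of $T$, we may then substitute $w=u-(X-T)$ and integrate over $E$. By \eqref{eq:bulk}, used for $y$ and for $0$, all limit points of $\oF(u+y/t)/\oF(u)$ have the form $\eee^{-y+O(\varepsilon|y|)}(1+O(\omega_A))$. Letting $\varepsilon\to0+$ and $A\to\infty$ proves \eqref{eq:domain}.

\noindent {\sc Proof of \eqref{eq:hazard}}. For large $u$, \eqref{eq:sharp} gives $|\log\oF(u)|\leq tu+t^{1/\alpha}$, while Chernoff's bound gives $|\log\oF(u)|\geq2tu-\Psi(2t)$. Hence $|\log\oF(u)|\leq2t^{1/\alpha}+\Psi(2t)$. Since $\Psi$ grows at most polynomially, $t(u)\geq|\log\oF(u)|^\kappa$ for some $\kappa>0$. By \eqref{eq:domain} with $y=1$, for large $u$ and all $u'\geq u$,
$$
\oF(u'+|\log\oF(u)|^{-\kappa})\leq\oF(u'+1/t(u'))\leq\oF(u')/2.
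$$
Iterating this inequality proves \eqref{eq:hazard}.\qed

\subsection{Proof of Propositions \ref{prop:short} and \ref{prop:long}}

Write $u=u_n$. For $h\in\mn$, split $X_h=Z_h+Y_h$, where
$$
Z_h:=\sum_{k=1}^hc_k\eta_{h-k},\qquad Y_h:=\sum_{k>h}c_k\eta_{h-k}.
$$
The sequence $(Z_h)$ depends only on $(\eta_i)_{i\geq0}$. It is therefore independent of $(X_0,Y_1,Y_2,\ldots)$.

\begin{proof}[Proof of Proposition \ref{prop:short}]
Consider first the heavy case. The coefficients of $X_0+X_h$ do not exceed $c_1+c_2<2c_1$, and the sum of their squares is bounded uniformly in $h$. Apply Lemma \ref{lem:upper} with $\gamma$ close to $1$, and then Proposition \ref{prop:domain}. For large $n$ and all $h\geq1$,
$$
\mmp\{X_0>u,X_h>u\}\leq\mmp\{X_0+X_h>2u\}\leq C\exp\Big(-\gamma\Big(\frac{2u}{c_1+c_2}\Big)^p\Big)\leq\oF(u)^{1+c}.
$$
The claim follows because $H\oF(u)^c\to0$.

In the light case, fix $\varepsilon>0$. Let $b_h:=b(c_1+\ldots+c_h)\in(0,\infty]$ be the right endpoint of $Z_h$, and note that $b_h\geq c\log h$. We first choose numbers $y_h\geq0$ and $z>0$ such that
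\begin{equation}\label{eq:barrier}
y_h=o(\log h),\qquad y_h+z<b_h\ \text{ for all }h,\qquad\mmp\{Z_h>y_h\text{ for some }h\}\leq\theta+2\varepsilon.
\end{equation}
For $h>h_0$, take $y_h:=\inf_{s>0}(\Psi(s)+2\log h)/s=o(\log h)$. Then $\mmp\{Z_h>y_h\}\leq h^{-2}$, because $\me[\eee^{sZ_h}]\leq\eee^{\Psi(s)}$. Choose $h_0\geq1/\varepsilon$ so large that $y_h+1<b_h$ for $h>h_0$. As $y_h\uparrow b_h$ for $h\leq h_0$, the event $\bigcup_{h\leq h_0}\{Z_h>y_h\}$ decreases a.s.\ to $\{\eta_0=b\}$. So suitable $y_1,\ldots,y_{h_0}$ and a small $z$ give \eqref{eq:barrier}.

Put $\pi_h:=\mmp\{Z_h>y_h+z\}>0$. We claim that
\begin{equation}\label{eq:pi}
\log(1/\pi_h)\leq h^{o(1)},\quad h\to\infty.
\end{equation}
Pick $a\in(0,b)$, and let $l$ be the smallest integer with $a(c_1+\ldots+c_l)\geq y_h+z+2(\me[X_0^2])^{1/2}$. Then $l\leq\eee^{C(y_h+1)}=h^{o(1)}$. Require that the $l$ innovations with coefficients $c_1,\ldots,c_l$ exceed $a$, and apply Chebyshev's inequality to the rest of $Z_h$. This gives $\pi_h\geq\frac34(\mmp\{\eta>a\})^l$ for large $h$, and \eqref{eq:pi} follows.

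By independence and stationarity, $\mmp\{Y_h>u-y_h\}\pi_h\leq\oF(u+z)$. If $X_h>u$, then $Z_h>y_h$ or $Y_h>u-y_h$. Hence \eqref{eq:barrier} yields
$$
\mmp\{M_H>u\mid X_0>u\}\leq\theta+2\varepsilon+\frac{\oF(u+z)}{\oF(u)}\sum_{h=1}^H\frac1{\pi_h}.
$$
By \eqref{eq:pi}, the sum is at most $\exp((\log n)^{o(1)})$. By \eqref{eq:hazard}, the ratio is at most $2\exp(-c(\log n)^\kappa)$. So the last term vanishes as $n\to\infty$, and it remains to let $\varepsilon\to0+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Put $r:=\lfloor\varepsilon n\rfloor$ and $\delta:=(\log n)^{-2}$. Since $v(H)\leq CH^{1-2\alpha}$, we can choose $B$ so large that $(\delta/v(H)^{1/2})^{p_0}\geq(\log n)^2$ for large $n$. Lemma \ref{lem:upper} with the weights $c_k/v(H)^{1/2}$, $k>h$, gives
$$
\mmp\Big\{\max_{H<h\leq r}Y_h>\delta\Big\}\leq Cn\eee^{-(\log n)^2/2}=o(\oF(u)).
$$
As $(Z_h)$ is independent of $X_0$, the conditional probability in question is at most
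$$
\mmp\Big\{\max_{H<h\leq r}Z_h>u-\delta\Big\}+o(1).
$$

Consider the first $h\in(H,r]$ with $Z_h>u-\delta$, if there is one. This index is independent of $(Y_h)$, and $\mmp\{Y_h<-\delta\}\leq Cv(H)/\delta^2=o(1)$ uniformly in $h>H$. Hence
$$
\mmp\Big\{\max_{H<h\leq r}Z_h>u-\delta\Big\}\leq\mmp\{M_r>u-2\delta\}+o(1).
$$
Finally, $N(2\delta)\geq c\delta^{-1/\alpha}\geq c(\log n)^2$. By Lemma \ref{lem:anti},
$$
\mmp\{M_r>u-2\delta\}\leq\mmp\{M_r>u\}+o(1)\leq r\oF(u)+o(1)=\varepsilon\tau+o(1).\qedhere
$$
\end{proof}

\end{document}
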